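# On the all-order gluon contribution to timelike and spacelike DVCS at threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon coefficient function of deeply virtual Compton scattering is known to two loops. Near $x=\pm\xi$ it gains two powers of $\ln(1\mp x/\xi)$ with each order in $\alpha_s$. We sum its three highest towers of logarithms to all orders in closed form, for the vector and axial channels and for both spacelike and timelike kinematics. The formula reproduces every threshold logarithm of the two-loop result and predicts the three highest ones at three loops and beyond. At leading logarithmic accuracy, higher orders enhance both the gluon-to-quark ratio and its timelike–spacelike difference.

## 1. Introduction

We study the gluon contribution to spacelike deeply virtual Compton scattering (DVCS),
$$\gamma^*(q)\,N(P)\to\gamma(q')\,N(P'),\qquad q^2=-Q^2,\tag{1}$$
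and to timelike Compton scattering (TCS),
$$\gamma(q)\,N(P)\to\gamma^*(q')\,N(P'),\qquad q'^2=Q^2 .\tag{2}$$
The skewness is called $\xi$ in (1) and $\eta$ in (2). At leading twist the Compton form factors are convolutions of coefficient functions with generalized parton distributions (GPDs) [1], for instance
$$\mathcal H=\sum_q\int_{-1}^1\frac{dx}{\xi}\,C_q\,H^q(x,\xi,t)+\int_{-1}^1\frac{dx}{\xi^2}\,C_g\,H^g(x,\xi,t).\tag{3}$$
Set $z=\frac12(1-x/\xi)$, $\ell=\ln z$, $L=\ln(\mu^2/Q^2)$ and $a=\alpha_s(\mu)/4\pi$. Up to terms suppressed by a power of $z$,
$$C_q=\frac{e_q^2}{2z}\,F,\qquad C_g=\frac{T_F\sum_qe_q^2}{2z}\,G,\tag{4}$$
$$F=1+aC_F\left[\ell^2-9-L(2\ell+3)\right]+O(a^2),\qquad G=a(\ell-L-2)+O(a^2).\tag{5}$$
The point $x=-\xi$ follows by symmetry.

Moutarde et al. [2] found that the one-loop gluon term is large, especially in TCS, and called for an understanding of higher orders. The two-loop gluon functions have since been computed [3,4], and the correction is again large. Three-loop results are limited to nonsinglet quarks [5].

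Threshold resummation of $F$ was proposed in [6]. A different formula, which agrees with the two-loop calculation, was derived by Schoenleber [7], who left the gluon case open. To our knowledge no threshold logarithm of $G$ at $\mu=Q$ has been determined beyond two loops. Here we obtain the terms $a^n\ell^{2n-1}$, $a^n\ell^{2n-2}$ and $a^n\ell^{2n-3}$ for every $n$.

The closest earlier work concerns inclusive scattering at large Bjorken $x$. There Vogt found the leading off-diagonal logarithms in terms of Bernoulli numbers [8], and Almasy, Soar and Vogt obtained three towers [9]. We borrow their use of pole cancellation in $d$ dimensions. From Beneke et al. [10] we take the idea of using the terms with a single jet loop as a boundary condition. The lemma below is an off-forward counterpart of the single-logarithmic behaviour of physical kernels observed in [11]. The inclusive results do not carry over directly, because GPD evolution at threshold acts through operators that do not commute.

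We work in the $\overline{\rm MS}$ scheme, with the $\gamma_5$ prescription of [4]. We omit the separate charge structure $(\sum_qe_q)^2$, which starts at three loops and vanishes for $u,d,s$.

## 2. How threshold logarithms affect the gluon coefficient function

Let $\partial=\partial/\partial\ell$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, and
$$\begin{gathered}\Delta=C_A-C_F,\qquad b=\beta_0-3C_F,\qquad \kappa=\left(\tfrac43-2\zeta_2\right)C_A+\tfrac53\beta_0,\\
d_1=\Delta(1+\zeta_2),\qquad s_1=C_A+6C_F+\zeta_2(C_A-5C_F),\qquad v_1=(3-\zeta_2)C_A-2C_F .\end{gathered}\tag{6}$$
We count $a\sim\lambda^2$ and $\ell\sim1/\lambda$, so the three towers of $G$ are of order $\lambda$, $\lambda^2$ and $\lambda^3$. Define
$$\sigma=\Delta a\ell^2,\qquad h=\frac1{2\Delta\ell},\qquad U=a\ell^2-\tfrac13\beta_0a^2\ell^3+\kappa a^2\ell^2+\tfrac16\beta_0^2a^3\ell^4 .\tag{7}$$
The quark function at $\mu=Q$ [7], and a Sudakov factor that we shall need, are through order $\lambda^2$
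$$F=(1-9C_Fa)\,e^{C_FU},\qquad S=\exp\left[\Delta U-3C_Fa\ell+\tfrac32C_F\beta_0a^2\ell^2\right].\tag{8}$$
The gluon result is simplest for $\Phi=(1+\partial)G$. To our accuracy $G=(1-\partial+\partial^2)\Phi$.

**Main result.** At $\mu=Q$, in both the vector and the axial channel,
$$\boxed{\begin{aligned}\frac{\Phi}{F}={}&hS\Big[1+h(\beta_0\sigma-b)+h^2\big(b^2-\beta_0^2\sigma-\tfrac13\beta_0^2\sigma^2\big)+a\,(d_1+s_1+2\zeta_2C_F-\kappa)\Big]\\&-aS\,(1-v_1a\ell)-h\sum_{k=0}^\infty\frac{(2\sigma)^k}{k!}\,\rho_k\,c_k+O(\lambda^4).\end{aligned}}\tag{9}$$
Here
$$\rho_k=\left(1+\tfrac12k\kappa a\right)\prod_{i=0}^{k-1}\left[1+h(b-i\beta_0)\right],\tag{10}$$
and the $c_k$ are the Taylor coefficients in $y$ of
$$\begin{aligned}c(y)=B\Big\{&1-h\big(bB+\tfrac12\beta_0y\big)+h^2\Big[b^2B^2+\tfrac12\beta_0(3b-\beta_0)By+\tfrac1{12}\beta_0^2y^2\Big]\\&+\Delta h^2\Big[2(d_1+s_1-\kappa)By+(2d_1+2\zeta_2\Delta-\kappa)y^2\Big]+2\zeta_2C_Fa\,(1-y)\Big\},\end{aligned}\tag{11}$$
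where $B=y/(e^y-1)$ generates the Bernoulli numbers.

Eq. (9) is to be expanded through order $\lambda^3$ at fixed $\sigma$. Each order is an entire function of $\sigma$, and the negative powers of $\ell$ cancel in the expansion in $a$. The first terms are
$$\begin{aligned}\frac\Phi F={}&a(\ell-1)+a^2\Big[\tfrac16\Delta\ell^3-\big(C_A+\tfrac12C_F\big)\ell^2+\big(\tfrac92C_A+(\tfrac{13}2-\zeta_2)C_F\big)\ell\Big]\\
&+a^3\Big[\tfrac1{12}\Delta^2\ell^5-\tfrac1{72}\Delta(36\Delta+39C_F+7\beta_0)\ell^4+\tfrac12C_F(3C_F+\beta_0)\ell^3\\
&\qquad+\Delta\Big(\big(\tfrac{199}{54}-\tfrac89\zeta_2\big)C_A+\big(\tfrac{25}{18}-\tfrac53\zeta_2\big)C_F+\tfrac{19}{27}\beta_0\Big)\ell^3\Big]+\dots\end{aligned}\tag{12}$$

We can compare this with the two-loop calculations [3,4]. They quote the $\ell^3$ term, and the other terms follow by expanding their harmonic polylogarithms at small $z$. With $G=\sum_na^nG^{(n)}$, both channels give
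$$\begin{aligned}G^{(2)}={}&C_F\Big[\tfrac56\ell^3-4\ell^2+\big(\tfrac{11}2-\zeta_2\big)\ell-L(2\ell^2-4\ell-2\zeta_2)+L^2\big(\ell+\tfrac12\big)\Big]\\
&+C_A\Big[\tfrac16\ell^3-\tfrac32\ell^2+\tfrac{15}2\ell-L(\ell^2-4\ell+6+2\zeta_2)+L^2(\ell-1)\Big]+\text{const}.\end{aligned}\tag{13}$$
Our derivation uses only the coefficient of $L\,\ell^0$ in (13), which fixes $s_1$. The six logarithmic coefficients at $L=0$ are therefore tests, and Eqs. (8) and (12) reproduce all six.

At three loops and $\mu=Q$ we predict
$$\begin{aligned}G^{(3)}={}&\tfrac1{12}\big(C_A^2+5C_F^2\big)\ell^5-\Big[\tfrac{11}{12}C_A^2+\tfrac{13}{24}C_AC_F+\tfrac{73}{24}C_F^2+\tfrac1{72}\beta_0(7C_A+17C_F)\Big]\ell^4\\
&+\Big[\big(\tfrac{397}{54}-\tfrac89\zeta_2\big)C_A^2+\big(\tfrac{227}{54}-\tfrac{25}9\zeta_2\big)C_AC_F+\big(\tfrac{203}{18}+\tfrac23\zeta_2\big)C_F^2\\
&\qquad+\beta_0\big(\tfrac{59}{54}C_A+\tfrac{74}{27}C_F\big)\Big]\ell^3+O(\ell^2).\end{aligned}\tag{14}$$

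## 3. How factorization fixes the three towers

The derivation rests on collinear factorization [1], on the expansion by regions at threshold [7], and on published properties of the hard vertex $\gamma^*g\to q\bar q$ stated below. These inputs hold at the usual level of rigour of perturbative QCD.

Hats denote bare quantities in $d=4-2\epsilon$ dimensions, with $\epsilon<0$. We count $\epsilon\sim\partial\sim\lambda$. "Finite" means free of poles in $\epsilon$ at fixed $\ell$, order by order in $a$.

**The two scales.** Give the real photon a small virtuality $q'^2=-wQ^2$ with $w\sim z$, so that the Born term is $F=z/(z+w)$. The two external partons are on shell and parallel. Loops that are soft, or collinear to the partons, are therefore scaleless, whatever the parton species. What remains are hard loops and "jet" loops, the latter collinear to $q'$ with virtuality of order $zQ^2$ [7].

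Each loop carries a factor $a_0$, the bare coupling in units of $Q$ with the $\overline{\rm MS}$ constant absorbed. Each jet loop carries a further factor $\chi=z^{-\epsilon}$.

To an amplitude $O(z,w)$ we associate an operator on functions of $\ell$:
$$O\,z^\nu=\frac{\sin\pi\nu}{\pi}\int_0^\infty dw\,w^{\nu-1}\,O(z,w).\tag{15}$$
The Born term becomes the identity. The leading-twist amplitude has a smooth limit $w\to0$, so the operator is regular at $\nu=0$ and the real-photon amplitude is $O\cdot1$. The bare operators thus have the form
$$\hat O=\sum_n\sum_{k=0}^n a_0^n\,\chi^k\,o_{nk}(\epsilon,\partial),\tag{16}$$
where $o_{nk}$ is a power series in $\partial$ with poles of order at most $2n$. Such series are closed under multiplication, because $\partial\chi=\chi(\partial-\epsilon)$.

The $k=0$ part of $\hat F$ is the quark Sudakov form factor $\hat C_0$. The operator $\hat\Phi$ has no $k=0$ part. Indeed, purely hard graphs depend on the slow gluon through its field strength, and so contribute $O(z)$ to $G$.

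**Collinear subtraction.** The subtraction terms are convolutions $\int du\,C(u)Z(u,z)$. For $w=O(1)$ the amplitudes and their poles are analytic at $z=0$, so $Z$ has no $1/z$ singularity at fixed $u$. The leading power therefore comes from $u\sim z$ and its mirror image. There $Z$ is homogeneous up to logarithms, and it too acts as an operator built from $\ell$ and $\partial$.

The pure-singlet quark channel is power suppressed [3,7]. Factorization is then triangular:
$$\hat F=Z_qF,\qquad\hat\Phi=Z_g\Phi+Z_{qg}F,\qquad\frac{dZ_i}{d\ln\mu^2}=Z_i\gamma_i\quad(i=q,g).\tag{17}$$

Each $\gamma_i$ is linear in $\ell$, with a coefficient given by the cusp anomalous dimension. For quarks this follows because the amplitude is a Sudakov form factor times a function of the jet scale [7]. The same argument applies to gluons when the currents are replaced by $G^a_{\mu\nu}G^{a\mu\nu}$.

For $u\sim z\ll1$ the one-loop kernels [12] are proportional to $(u/z)^p\,\theta(z-u)/(z-u)+\theta(u-z)/(u-z)$, with $p=1$ for quarks and $p=2$ for gluons. With the virtual terms included, they act on $F$ and $G$ respectively as
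$$\begin{aligned}&2aC_F\left[\ell-\psi(1+\partial)-\psi(1-\partial)+2\psi(1)\right]+3aC_F,\\&2aC_A\left[\ell-\psi(2+\partial)-\psi(1-\partial)+2\psi(1)\right]+a\beta_0 .\end{aligned}\tag{18}$$
Since $(1+\partial)\,\ell\,(1+\partial)^{-1}=\ell+(1+\partial)^{-1}$, passing from $G$ to $\Phi$ turns $\psi(2+\partial)$ into $\psi(1+\partial)$. The $\psi$ functions then sum to $O(\partial^2)$. With the two-loop cusp term $\gamma_c=2a(1+\kappa a)$ we have
$$\gamma_q=C_F\gamma_c\,\ell+3C_Fa+O(\lambda^4),\qquad\gamma_g=C_A\gamma_c\,\ell+\beta_0a+O(\lambda^4).\tag{19}$$

Now define $\hat X=\hat\Phi\hat F^{-1}$. Eq. (17) gives
$$Z_g^{-1}\hat XZ_q=\Phi F^{-1}+Z_g^{-1}Z_{qg}.\tag{20}$$
The last term consists of pure poles and does not depend on $Q$. This has two consequences:

- In four dimensions, $\Phi F^{-1}$ is the $\epsilon^0$ coefficient of the left side of (20).
- For $\hat W=\partial\hat X/\partial\ln Q^2=-\epsilon a_0\,\partial\hat X/\partial a_0$, the product $Z_g^{-1}\hat WZ_q$ is finite.

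The second statement needs no knowledge of the mixing kernel.

**Terms with one jet loop.** For $k=1$ the jet is a single quark loop. The hard vertex creates a pair with momentum fractions $r$ and $\bar r=1-r$. The pair interacts with the slow gluon and annihilates into the photon. To all orders the transverse Dirac structure of the hard vertex is [13]
$$\gamma^\alpha\gamma^i\,\hat C_1(\bar r)-\gamma^i\gamma^\alpha\,\hat C_1(r),\qquad \hat C_1(r)=1/r+O(a_0),$$
where $\alpha$ labels the hard photon and $i$ the fast gluon.

We evaluate the loop in light-front perturbation theory along $q'$, with $Q=1$. The slow gluon is a transverse potential, which enters through $\pi_\perp=k_\perp-gA_\perp$. The pair has energy $\pi_\perp^2/(r\bar r)$. Its photon vertex is $(r\gamma^\beta\gamma^j-\bar r\gamma^j\gamma^\beta)^\dagger\,\pi_\perp^j/(r\bar r)$. Taking $A_\perp$ once from the vertex and once from the energy gives
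$$\begin{aligned}&\int\frac{d^{2-2\epsilon}k_\perp}{\pi^{1-\epsilon}}\,\frac1{k_\perp^2+r\bar r(z+w)}\left[1-\frac{k_\perp^2}{(1-\epsilon)(k_\perp^2+r\bar rw)}\right]\\&\qquad=\frac{\Gamma(\epsilon)}{(r\bar r)^{\epsilon}}\left[(z+w)^{-\epsilon}-\frac{(z+w)^{1-\epsilon}-w^{1-\epsilon}}{(1-\epsilon)z}\right].\end{aligned}\tag{21}$$
Applying $1+\partial=\partial_z\,z$ reduces this to $-\Gamma(1+\epsilon)(r\bar r)^{-\epsilon}z(z+w)^{-1-\epsilon}$.

The two terms of the hard vertex contribute equally. The trace multiplying $\hat C_1(r)$ is
$$\delta^{\alpha\beta}\delta^{ij}+\big(\delta^{\alpha i}\delta^{\beta j}-\delta^{\alpha j}\delta^{\beta i}\big)-2r\,\delta^{\alpha i}\delta^{\beta j}.$$
It projects onto $\omega(r)=1-r/(1-\epsilon)$ in the vector channel and onto $\omega(r)=1-r$ in the axial channel. After the transform (15),
$$\hat X\big|_{k=1}=a_0\chi\,\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon-\partial)}{\Gamma(1-\partial)}\int_0^1dr\,(r\bar r)^{-\epsilon}\,\omega(r)\,\frac{\hat C_1(r)}{\hat C_0}.\tag{22}$$
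We fixed the overall $\epsilon$-independent constant from the coefficient of $\ell$ in (5). The term $-2$ in (5) then comes out correctly. The fraction containing the $\Gamma$ functions equals $1+\zeta_2(\frac12\epsilon^2-\epsilon\partial)+O(\lambda^3)$.

**The hard vertex.** Let $a(\tau)$ be the $d$-dimensional coupling at the squared scale $Q^2e^\tau$. To our accuracy $da/d\tau=-\epsilon a-\beta_0a^2$ and $a=a(0)=a_0/(1-\beta_0a_0/\epsilon)$. Then $Z_i=\exp\int_{-\infty}^0\gamma_i\,d\tau$ at $\mu=Q$. Through order $\lambda^2$ we also have
$$\begin{aligned}I(a_0)&\equiv-\int_{-\infty}^0\tau\,\gamma_c(a(\tau))\,d\tau=\frac{2a_0}{\epsilon^2}+\Big(\frac{\beta_0}\epsilon+\kappa\Big)\frac{a_0^2}{2\epsilon^2}+\frac{2\beta_0^2a_0^3}{9\epsilon^4},\\
J(a_0)&\equiv-\int_{-\infty}^0a(\tau)\,d\tau=\frac{a_0}\epsilon+\frac{\beta_0a_0^2}{2\epsilon^2}.\end{aligned}\tag{23}$$
We use three properties of $\hat C_1$.

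(i) It has no power singularity at $r=1$. For $r\to0$ it factorizes as $r\,\hat C_1(r)\to\hat C_0\,\hat D(rQ^2)$ [13].

(ii) The renormalized function is $D=1-\Delta a(L^2-1-\zeta_2)+O(a^2)$. Its anomalous dimension consists of the cusp term $-\Delta\gamma_cL$, a nonlocal one-loop term of order $a\,\partial_L^2$, and non-cusp terms of order $a^2$ [13,14]. Only the first matters here, and integrating it gives
$$\hat D(Q^2)=(1+d_1a_0)\,e^{-\Delta I(a_0)}+O(\lambda^3).\tag{24}$$

(iii) At fixed $r$, its anomalous dimension is a sum of colour dipoles and a collinear kernel for the pair [15]. At one loop, the two gluon–quark dipoles give $r\hat C_1$ the poles of $-C_A(r^{-\epsilon}+\bar r^{-\epsilon})/\epsilon^2$. The pair kernel is the usual one for meson distribution amplitudes, with exchange colour factor $C_F-C_A/2$. Acting on $1/r$ it gives $-[3C_F+(2C_F-C_A)\ln r]/\epsilon$. The gluon's $\beta_0$ term cancels against the renormalization of its coupling.

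The one-loop poles of $\hat C_0$ are $-2C_F/\epsilon^2-3C_F/\epsilon$. The overall cusp terms cancel to all orders between $\hat C_1$ and $\hat C_0\hat D$, which leaves at most one pole per loop. Therefore
$$\frac{r\,\hat C_1(r)}{\hat C_0\,\hat D(Q^2)}=1+\frac{a_0}\epsilon\,(2\Delta\ln r+C_A\ln\bar r)+O(\lambda^2).\tag{25}$$

We now add and subtract $r^{-1-\epsilon}\hat D(rQ^2)$ in the integrand of (22). For the added term,
$$\frac{\partial}{\partial\ln Q^2}\;a_0\int_0^1dr\,r^{-1-\epsilon}\hat D(rQ^2)=a_0\hat D(Q^2).\tag{26}$$
By (i), the remainder can be expanded under the integral. Through order $\lambda$, and apart from a constant multiple of $\epsilon$, it equals $\hat D(Q^2)$ times
$$\int_0^1\frac{dr}r\left\{\bar r\Big[1+\frac{a_0}\epsilon(2\Delta\ln r+C_A\ln\bar r)\Big]-1-\frac{2\Delta a_0}\epsilon\ln r\right\}=-1+\frac{v_1a_0}\epsilon .\tag{27}$$
This gives $v_1=2\Delta+C_A(1-\zeta_2)$, as stated in (6).

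**Terms with more jet loops.** Consider
$$\hat S=a_0\chi\,\exp\left\{\Delta\left[I(\chi a_0)-I(a_0)\right]+3C_FJ(\chi a_0)\right\}.\tag{28}$$
It has the form (16). The replacement $a_0\to\chi a_0$ shifts $\tau$ by $\ell$, and $a_0e^{\beta_0J(a_0)}=a$. Hence, through relative order $\lambda^2$,
$$Z_g^{-1}\hat SZ_q=a\chi\exp\int_\ell^0d\tau\left[\Delta(\tau-\ell)\,\gamma_c(a(\tau))+3C_F\,a(\tau)\right].\tag{29}$$
This is finite, and it equals $aS$ at $\epsilon=0$.

We claim that $\hat X=\hat X_e+\hat X_r+O(\lambda^4)$ for some constant $s_1$, with endpoint and regular parts
$$\begin{aligned}\hat X_e&=-\frac1\epsilon\int_0^{a_0}\frac{da_0'}{a_0'}\,\hat W_e(a_0'),\qquad\hat W_e=\hat S\left[1+a_0(d_1+s_1\chi)+\zeta_2\big(\tfrac12\epsilon^2-\epsilon\partial\big)\right],\\
\hat X_r&=\hat S\left[-1+v_1a_0\,\frac{1-\chi}\epsilon+\text{const}\cdot\epsilon\right].\end{aligned}\tag{30}$$
The last constant is the one omitted from (27), and it drops out at $\epsilon=0$.

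By (22)–(27), this expression has the correct $k=1$ part. By (29), its $\ln Q^2$ derivative is finite when placed between $Z_g^{-1}$ and $Z_q$. The difference between that derivative and the true $\hat W$ is covered by the following lemma.

**Lemma.** *Let $\delta\hat W$ have the form (16) with $k\ge2$ only. If $Z_g^{-1}\,\delta\hat W\,Z_q$ is finite through order $\lambda^4$, then $\delta\hat W=\mathrm{const}\cdot a_0\chi\hat S+O(\lambda^5)$.*

*Proof.* Suppose that the lowest order present in $\delta\hat W$ is $\lambda^{2+j}$ with $j\le2$. Put $e_q=\exp[2C_Fa_0(\chi-1)/\epsilon^2]$, and define $e_g$ in the same way with $C_A$. At leading order $a_0=a$ and $Z_q=\exp(-2C_Fa\ell/\epsilon)$, and likewise for $Z_g$. Thus $Z_i^{-1}e_i$ and its inverse are finite at that order.

It follows that the lowest-order part of $e_g^{-1}\,\delta\hat W\,e_q$ is finite. This part has the form
$$\sum_{n,m}a^n\,\epsilon^{2+j-2n-m}\,p_{nm}(\chi)\,\partial^m ,$$
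where $p_{nm}$ is a polynomial of degree at most $n$ that is divisible by $\chi^2$.

Since $\chi-1=-\epsilon\ell+\dots$, finiteness requires a zero of order at least $2n+m-2-j$ at $\chi=1$. A nonzero $p_{nm}$ therefore needs $n\ge2$ and $2+(2n+m-2-j)\le n$, that is, $n+m\le j$. The only possibility is $j=n=2$, $m=0$ and $p_{20}\propto\chi^2$. ∎

The freedom left by the lemma is a shift of $s_1$, so (30) holds to all orders in $a$. In particular, the first two towers need no two-loop input.

**The constant $s_1$.** The $a^2$ coefficient of $Z_g^{-1}\hat X_eZ_q\cdot1$ is
$$\Big(1+\frac{\zeta_2\epsilon^2}2\Big)\frac{\Delta\chi(1-\chi-2\epsilon\ell)}{\epsilon^3}+\frac{3C_F(2\chi-\chi^2)}{2\epsilon^2}-\frac{(d_1+4\zeta_2C_F)\chi+s_1\chi^2}{2\epsilon}.\tag{31}$$
Define the mixing kernel by $d\Phi/d\ln\mu^2=-\gamma_g\Phi-KF$. By (17), $K$ is $-a\,\partial_a$ applied to the simple-pole coefficient of (20). The regular part gives no poles. Hence $K^{(1)}=1$ and
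$$K^{(2)}\cdot1=-\Delta\ell^2+d_1+s_1+4\zeta_2C_F .$$
On the other hand, inserting (5) and (13) in the definition of $K$ gives
$$K^{(2)}\cdot1=-\partial_L\Phi^{(2)}-2C_A\ell\,\Phi^{(1)}-F^{(1)}=-\Delta\ell^2+2C_A+5C_F+2\zeta_2\Delta .\tag{32}$$
The logarithms agree, and the constants give the value of $s_1$ in (6).

**The finite part.** The regular part contributes $-aS(1-v_1a\ell)$ to $\Phi/F$. For the endpoint part, write
$$\hat W_e=a_0\chi\,e^{-Aa_0}\left(1+g_1+g_2+\tfrac12g_1^2\right),\qquad A=\frac{2\Delta(1-\chi)}{\epsilon^2}>0,$$
where, from (23), (28) and (30),
$$\begin{aligned}g_1={}&\frac{3C_Fa_0\chi}\epsilon-\frac{\Delta\beta_0a_0^2(1-\chi^2)}{2\epsilon^3},\\
g_2={}&\frac{\left[3C_F\beta_0\chi^2-\Delta\kappa(1-\chi^2)\right]a_0^2}{2\epsilon^2}-\frac{2\Delta\beta_0^2a_0^3(1-\chi^3)}{9\epsilon^4}+a_0(d_1+s_1\chi)+\zeta_2\big(\tfrac12\epsilon^2-\epsilon\partial\big).\end{aligned}\tag{33}$$
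At each order in $\lambda$, split the integral in (30) as $-\int_0^{a_0}=-\int_0^\infty+\int_{a_0}^\infty$.

The first piece follows from $\int_0^\infty da_0\,a_0^me^{-Aa_0}=m!/A^{m+1}$. Put $y=\epsilon\ell$, so that $\epsilon=2\Delta hy$ and $\chi/(1-\chi)=B/y$. The result is $-h\,c(y)$, except that the last term of (11) appears as $-\zeta_2\epsilon\partial$. In (20) this derivative acts on $Z_qF$, and at leading order
$$\partial\ln(Z_qF)=2C_Fa\,(\ell-1/\epsilon).$$
This produces the term $2\zeta_2C_Fa(1-y)$ of (11). The remaining factor is, to our accuracy,
$$\frac{Z_q}{Z_g}=\Big(1+\frac{\beta_0a}\epsilon\Big)^{(2\Delta\ell+b)/\beta_0}e^{\Delta\kappa a^2\ell/\epsilon}=\sum_k\frac{(2\sigma)^k}{k!}\,\frac{\rho_k}{y^k}.\tag{34}$$
The $\epsilon^0$ coefficient of the product is the sum over $k$ in (9).

Let $T$ be the second piece, placed between $Z_g^{-1}$ and $Z_q$. It obeys
$$-(\epsilon a+\beta_0a^2)\,\partial_aT+\gamma_gT-T\gamma_q=Z_g^{-1}\hat W_eZ_q .\tag{35}$$
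At each order in $\lambda$, $T$ is the finite factor $\exp[2\Delta a(\chi-1+\epsilon\ell)/\epsilon^2]$ times a polynomial in $a$ and $\partial$.

Divide (35) by $a$. The leading operator acting on this polynomial is $2\Delta(1-\chi)/\epsilon-\epsilon\,\partial_a$, plus terms that lower the degree in $\partial$. It is triangular, and its diagonal tends to $2\Delta\ell\ne0$. All other terms of the equation are finite. By induction on the order in $\lambda$, $T$ is finite.

We may thus set $\epsilon=0$ in (35). With $T=hS\,[1+a(d_1+s_1+2\zeta_2C_F)]\,p$, the equation becomes
$$\Big[1+\kappa a+h(b-\beta_0\sigma)+h^2\big(\tfrac43\beta_0^2\sigma^2+6\beta_0C_F\sigma\big)\Big]p-h\beta_0\sigma\,\partial_\sigma p=1 .\tag{36}$$
Iteration gives
$$p=1-\kappa a+h(\beta_0\sigma-b)+h^2\big(b^2-\beta_0^2\sigma-\tfrac13\beta_0^2\sigma^2\big).$$
This is the first line of (9), and the derivation is complete.

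**A further test.** For gluon transversity, the trace above projects onto $\omega(r)\propto r$. There is then no endpoint term and no mixing with quarks, and the lemma applies to $\hat X$ itself. Integrating (25) over $r$, and normalizing $G_T=a+O(a^2)$, gives
$$(1+\partial)G_T=aSF\left[1-(3C_A-2C_F)a\ell+O(\lambda^2)\right].\tag{37}$$
Its two-loop term is $G_T^{(2)}=C_A\ell^2-(5C_A+C_F)\ell+O(1)$, in agreement with Eq. (6.7) of [4].

## 4. Resummed gluonic effects on DVCS and TCS amplitudes

We first ask whether higher orders damp the gluon term. At leading logarithmic accuracy (9) becomes
$$\frac GF=a\ell\;\mathcal K(\sigma),\qquad\mathcal K(\sigma)=\frac{e^\sigma-\mathcal B_0(2\sigma)}{2\sigma},\qquad\mathcal B_0(X)=\sum_k\frac{B_kX^k}{(k!)^2},\tag{38}$$
where $B_k$ are the Bernoulli numbers. This is the functional form found by Vogt for inclusive scattering [8].

Expressing $B_{2k}$ through $\zeta(2k)$ gives
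$$\mathcal B_0(2\sigma)=1-\sigma+4\sum_{m\ge1}\sin^2\frac{\sigma}{2\pi m}.$$
The last term lies between $0$ and $\sigma^2/6$. For all $\sigma>0$ we therefore have
$$1+\frac\sigma6+\frac{\sigma^2}{12}\;\le\;\frac{e^\sigma-1+\sigma}{2\sigma}-\frac\sigma{12}\;\le\;\mathcal K(\sigma)\;\le\;\frac{e^\sigma-1+\sigma}{2\sigma}.\tag{39}$$
At this accuracy, and at $\mu=Q$, the gluon-to-quark ratio keeps its one-loop sign and always exceeds its one-loop magnitude.

These logarithms appear directly in ${\rm Im}\,\mathcal H$, which controls the beam-spin asymmetry. The imaginary part probes only $|z|\le\delta=(1-\xi)/(2\xi)$ and the mirror region. Write $H^g(\xi+u(1-\xi),\xi,t)=H^g(\xi,\xi,t)\,f(u)$. Since ${\rm Im}\,(z-i0)^{\nu-1}=|z|^{\nu-1}\sin\pi\nu$ for $z<0$, Eqs. (3) and (4) give, up to powers of $\delta$,
$$\begin{gathered}{\rm Im}\,\mathcal H_g=\frac{2\pi T_F\sum_qe_q^2}{\xi}\,H^g(\xi,\xi,t)\;m(\partial)\,G\,\Big|_{\ell=\ln\delta},\\ m(\nu)=\frac{\sin\pi\nu}\pi\int_0^1du\,u^{\nu-1}f(u),\qquad m(0)=1 .\end{gathered}\tag{40}$$
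For a fixed profile $f$, Eq. (9) thus sums three towers of $\ln(1-\xi)$ in the gluonic part of this form factor. This application requires $\delta\,Q^2$ to remain large compared with hadronic scales and with $|t|$.

For TCS we need the dependence on $L=O(1)$ at fixed $a$. By (20), $\partial_L(\Phi F^{-1})=-Z_g^{-1}\hat WZ_q$. The finite quantities $Z_g^{-1}\hat W_eZ_q$ and $Z_g^{-1}\hat X_rZ_q$ evolve homogeneously. By (19), each acquires a factor $1-2\Delta a\ell L+O(\lambda^2)$. Integrating the first over $L$ and adding the second gives the ratio below, while the evolution of $F$ follows directly from (8) and (19):
$$\begin{aligned}\frac\Phi F\Big|_L&=\frac\Phi F\Big|_0-aS\left[L-\Delta a\ell\,L(L+2)\right]+O(\lambda^4),\\
F\big|_L&=F\big|_0\left[1-C_FaL(2\ell+3)+C_Fa^2\ell^2(\beta_0L+2C_FL^2)\right]+O(\lambda^3).\end{aligned}\tag{41}$$
These equations reproduce the $L\ell^2$, $L\ell$ and $L^2\ell$ terms of (13).

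By analyticity in $Q^2$ [16], the timelike functions at $\mu=Q$ follow by setting $L=i\pi$ and $\ell=\ln(z+i0)$, with $z=\frac12(1-x/\eta)$. The axial channel has an additional overall sign, which cancels in the ratio. Eqs. (9) and (41) therefore give the same three towers for TCS, and
$$\Big(\frac\Phi F\Big)_{\rm TCS}-\Big(\frac\Phi F\Big)^*_{\rm DVCS}=-aS\left[i\pi+\Delta a\ell\,(\pi^2-2i\pi)\right]+O(\lambda^4).\tag{42}$$
The Bernoulli series drops out of this difference. At leading logarithmic accuracy, the one-loop term $-i\pi a$ is simply multiplied by $\exp[(C_A-C_F)a\ell^2]$.

To conclude, the gluon coefficient functions of DVCS and TCS are now determined at threshold, to all orders in $\alpha_s$, through their three highest logarithms. Eq. (14) can be tested by a future three-loop singlet calculation. The result covers only the terms most singular at $x=\pm\xi$. At moderate or small skewness it must be matched to the full two-loop functions, and we have not evaluated its numerical impact there.
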